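\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\cQ{\mathcal{Q}}
\def\ep{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Traces of singular moduli]{A Short Proof of the Asymptotic Formula\\ for Traces of Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with slightly smaller exponents, of the asymptotic formula of Andersen and Duke for twisted traces of singular moduli. Green's identity and a count of nearby CM points take the place of sums of half-integral weight Kloosterman sums.
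\end{abstract}

\maketitle

\section{Introduction}

The modular function
\[
j(z)=q^{-1}+744+196884q+\ldots,\qquad q=e(z)=e^{2\pi iz},
\]
takes algebraic integer values, called singular moduli, at the roots $z_Q$ in the upper half-plane $\HH$ of positive definite integral binary quadratic forms $Q$. Summing $j_1=j-744$ over the $h(D)$ classes of discriminant $D$ gives an integer $\Tr j_1$, which Zagier \cite{Zag} identified as a coefficient of a modular form of weight $\frac32$. These integers are exponentially large, but almost all of their size comes from the pole of $j$. Bruinier, Jenkins, and Ono \cite{BJO} conjectured, and Duke \cite{Duke} proved, that
\[
\Tr j_1-\sum_{z_Q\in\mathcal R(1)}e(-z_Q)\sim-24h(D)
\]
as $D\to-\infty$ through fundamental discriminants, where
\[
\mathcal R(Y)=\{x+iy: -\tfrac12\le x<\tfrac12,\ y>Y\}.
\]
Duke subtracts an incomplete Poincar\'e series from $j_1$ and applies the equidistribution of CM points. Folsom and Masri \cite{FM} obtained power savings for such traces from the spectral theorem, period formulas, and subconvexity.

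Andersen and Duke \cite{AD22} proved a formula that allows twists by genus characters and is uniform in $D$, in $Y$, and in the order of the pole (see \cite{GS} for effective estimates). They start from the analytic continuation of a Poincar\'e series and pass to half-integral weight Kloosterman sums by Kohnen's identity. To sum these they need a Kuznetsov formula for the plus space and a mean value theorem in half-integral weight, both resting on \cite{AD20}, as well as uniform Airy-type expansions of the $K$-Bessel function.

We avoid these steps by working on the modular surface and using twice the fact that $j$ and its polar part are harmonic. First, averaging over a small hyperbolic disc changes only the terms for which $z_Q$ is near the line $y=Y$. Second, Green's identity gives in closed form the main term and every spectral coefficient of the sharply truncated function. The only fact needed to estimate the Bessel function is then its power series.

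\section{Statement of Results}

Let $\Gamma=\mathrm{PSL}_2(\Z)$, let $D$ be a negative discriminant, and let $\cQ$ be the set of positive definite integral forms $Q=[a,b,c]$ of discriminant $D$, primitive or not. Write $z_Q=(-b+\sqrt D)/2a$, and let $\omega_Q$ be the order of the stabilizer of $Q$ in $\Gamma$. Let $d$ be a fundamental discriminant (we count $1$ as one) such that $D/d$ is a discriminant. Thus
\[
D=dd'f^2\qquad\text{with $d'$ fundamental and $f\geq 1$.}
\]
The genus character $\chi_d(Q)$ is $0$ if $(a,b,c,d)>1$. Otherwise it is $\chi_d(n)=(\frac dn)$, where $n$ is any value of $Q$ prime to $d$. For a $\Gamma$-invariant function $G$ put
\[
\Tr_dG=\sum_{Q\in\Gamma\backslash\cQ}\frac{\chi_d(Q)}{\omega_Q}\,G(z_Q),\qquad h_d(D)=\Tr_d1.
\]
Then $h_1(D)=h(D)$ is the Hurwitz class number, and $h_d(D)=0$ unless $d=1$ or $d'=1$, as we check after \eqref{eq:eis}. For $m\ge1$ let $j_m$ be the polynomial in $j$ with $j_m=q^{-m}+O(q)$, and let $\sigma_s(m)=\sum_{\ell\mid m}\ell^s$.

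\begin{theorem}\label{thm:one}
For all $D$, $d$, and $m$ as above,
\[
\Tr_dj_m-\sum_{z_Q\in\mathcal R(1/m)}\chi_d(Q)e(-mz_Q)=-24\sigma_1(m)h_d(D)+O\bigl(|D|^{\frac{11}{24}+\ep}m^{\frac34+\ep}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Fix $C>0$. For all $D$, $d$, and $m$ as above and $0<Y\le C/m$,
\begin{multline*}
\Tr_dj_m-\sum_{z_Q\in\mathcal R(Y)}\chi_d(Q)\bigl(e(-mz_Q)-e(-m\bar z_Q)\bigr)\\
=-24\sigma_1(m)h_d(D)+O\Bigl(m|D|^{\frac13}Y^{\frac12}\bigl(Y^{-\frac16}+|D|^{\frac18}+|D|^{\frac1{12}}m^{\frac14}\bigr)(m|D|/Y)^\ep\Bigr).
\end{multline*}
\end{theorem}

Here and below, implied constants depend at most on $\ep$ and $C$.

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{AD22}. The first error term there is $|D|^{17/36+\ep}m^{5/6+\theta/3+\ep}$, where $\theta\geq0$ is an exponent toward the Ramanujan conjecture. The second has $|D|^{5/36}m^{(1+\theta)/3}$ in place of $|D|^{1/8}+|D|^{1/12}m^{1/4}$.

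The main term in \cite{AD22} is written as $-24\sigma_1(m)h(D)$ for $d=1$ and as $0$ otherwise. This agrees with ours unless $D/d$ is a square, and in that case it has to be read as above. For instance, $\chi_d$ is identically $1$ on $\cQ$ when $d=D$.
\end{remark}

For small $Y$ each of the three parts of the error term is a negative power of both $m$ and $|D|$, so we recover the finite formula of \cite{AD22}.

\begin{corollary}
Let $Y=Cm^{-A}|D|^{-B}$ with $A>3$ and $B>1$ fixed. As $m|D|\to\infty$, the difference between $\Tr_dj_m$ and
\[
-24\sigma_1(m)h_d(D)+\sum_{z_Q\in\mathcal R(Y)}\chi_d(Q)\bigl(e(-mz_Q)-e(-m\bar z_Q)\bigr)
\]
tends to zero. Whenever the trace is an integer, as it is for $d=1$, it is therefore found by rounding this expression once $m|D|$ is large enough.
\end{corollary}

As in \cite{AD22}, the deep arithmetic inputs are Young's cubic moment bound \eqref{eq:young} and the formula \eqref{eq:kz} of Baruch and Mao. Apart from standard facts about the spectrum of $\Gamma$ and about genus characters, the other results we quote are the Katok--Sarnak identity \eqref{eq:ks} and Kuznetsov's mean square bound \eqref{eq:kuz} in weight $0$. None of these four statements involves $j_m$ or a cutoff.

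Several of the ideas are borrowed. The Poincar\'e series and the spectral approach come from \cite{Duke,FM} and, for roots of quadratic congruences, from Bykovski\u\i{} \cite{Byk}. Lemma~\ref{lem:green} is a computation of Maass--Selberg type. Proposition~\ref{prop:young} follows Young \cite[\S2]{You}. Lemma~\ref{lem:pairs} is the count behind Linnik's basic lemma \cite{Lin}, and our proof is a variant of the lattice count in \cite{ELMV}. The two mean square bounds of Section~\ref{sec:proof} play the roles of the two bounds that are balanced in \cite[\S5]{AD22}. For $d=1$ and squarefree $D$, bounds of this shape appear in the work of Humphries and Radziwi\l\l{} \cite{HR} on CM points in small discs and annuli. Grimmelt and Merikoski \cite{GM} also use Cauchy--Schwarz to reduce a sum over roots of congruences to a count of pairs of CM points.

\section{From traces to averages over discs}\label{sec:discs}

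We treat both theorems at once. Take $\kappa=0$ and $Y=1/m$ for Theorem~\ref{thm:one}, and $\kappa=1$ for Theorem~\ref{thm:two}. The function
\[
g(z)=e(-mz)-\kappa e(-m\bar z)=\psi(y)e(-mx),\qquad \psi(y)=e^{2\pi my}-\kappa e^{-2\pi my},
\]
is harmonic, and in both cases
\begin{equation}\label{eq:psi}
|\psi(y)|+y|\psi'(y)|\ll mY\qquad\text{for }0<y\le8Y.
\end{equation}
Let $g_Y$ equal $g$ for $y>Y$ and $0$ otherwise. With $\Gamma_\infty$ the group of integer translations, define
\[
F(z)=j_m(z)-\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}g_Y(\gamma z).
\]
The sum is locally finite. Since $\im\gamma z\le1/y$ for $\gamma\notin\Gamma_\infty$, we have $F=j_m-g$ for $y>\max(Y,1/Y)$. So $F$ is bounded and decays exponentially in the cusp. For any $G$ of period $1$ for which the sums converge absolutely, unfolding gives
\begin{equation}\label{eq:unfold}
\Tr_d\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}G\circ\gamma=\sum_{Q\in\Gamma_\infty\backslash\cQ}\chi_d(Q)G(z_Q).
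\end{equation}
Hence the left-hand side of each theorem is $\Tr_dF$.

For $0<\delta\le1$ let $M_\delta G(z)$ be the average of $G$, with respect to $d\mu=y^{-2}dx\,dy$, over the hyperbolic disc with center $z$ and radius $\delta$. The operator $M_\delta$ commutes with $\Gamma$. The following estimate is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:smooth}
For $0<\delta\le1$ we have
\[
\Tr_dM_\delta F=-24\sigma_1(m)h_d(D)+O\Bigl(m|D|^{\frac14}Y^{\frac12}\bigl(\delta^{-\frac12}+|D|^{\frac5{24}}+|D|^{\frac16}m^{\frac14}\bigr)(m|D|)^\ep\Bigr).
\]
\end{theorem}

To remove the averaging, let $N(a)$ be the number of $Q\in\Gamma_\infty\backslash\cQ$ with first coefficient $a$. Writing $b=2x+D$ shows that $N(a)$ counts the roots of $x^2+Dx+\frac14(D^2-D)$ modulo $a$. So $N$ is multiplicative, and the elementary Lemma~\ref{lem:roots} gives
\begin{equation}\label{eq:N}
N(p^k)\le2(p^k,D)^{\frac12},\qquad N(a)\le\sigma_0(a)(a,D)^{\frac12}.
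\end{equation}
For $0<A\le B$ we also have
\begin{equation}\label{eq:gcd}
\sum_{A\le a\le B}(a,D)^{\frac12}\le\sum_{\ell\mid D,\ \ell\le B}\ell^{\frac12}\Bigl(\frac{B-A}{\ell}+1\Bigr)\le\sigma_0(|D|)\bigl(B-A+B^{\frac12}\bigr).
\end{equation}

\begin{lemma}\label{lem:unsmooth}
Let $X=|D|^{1/2}/Y$. For $0<\delta\le 1$ we have
\[
\Tr_dF-\Tr_dM_\delta F\ll mY\bigl(\delta X+X^{\frac12}\bigr)(|D|X)^\ep.
\]
\end{lemma}

\begin{proof}
A function harmonic on a hyperbolic disc has average equal to its value at the center, as one sees by moving the center to the origin of the unit disc. Thus $M_\delta j_m=j_m$. On a disc of radius $\delta$, the function $\log y$ stays within $\delta$ of its value at the center. So $g_Y-M_\delta g_Y$ vanishes unless $|\log(y/Y)|\le\delta$, and there it is $O(mY)$ by \eqref{eq:psi}. By \eqref{eq:unfold}, the difference in the lemma is
\[
\ll mY\sum_{Xe^{-\delta}\le2a\le Xe^{\delta}}N(a).
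\]
Now apply \eqref{eq:N} and \eqref{eq:gcd}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
We have $X\gg1$ and $m|D|^{1/4}Y^{1/2}=mYX^{1/2}$. Take $\delta=\min(1,X^{-1/3})$ in Theorem~\ref{thm:smooth} and Lemma~\ref{lem:unsmooth}. This gives
\[
\Tr_dF+24\sigma_1(m)h_d(D)\ll m|D|^{\frac14}Y^{\frac12}\bigl(X^{\frac16}+|D|^{\frac5{24}}+|D|^{\frac16}m^{\frac14}\bigr)(m|D|/Y)^\ep.
\]
For $\kappa=1$ this is Theorem~\ref{thm:two}. For $\kappa=0$ and $Y=1/m$ the three terms are $|D|^{1/3}m^{2/3}$, $|D|^{11/24}m^{1/2}$, and $|D|^{5/12}m^{3/4}$, and Theorem~\ref{thm:one} follows.
\end{proof}

\section{Spectral coefficients via Green's identity}\label{sec:green}

Let $\Delta=y^2(\partial_x^2+\partial_y^2)$, let $\mathcal F$ be the usual fundamental domain, of area $\pi/3$, and put $\langle G_1,G_2\rangle=\int_{\mathcal F}G_1\overline{G_2}\,d\mu$.

\begin{lemma}\label{lem:green}
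Let $U$ be smooth and $\Gamma$-invariant, and suppose that $U$ and $\partial_yU$ grow at most polynomially as $y\to\infty$. Put $U_m(y)=\int_0^1U(x+iy)e(-mx)\,dx$. Then
\[
\int_{\mathcal F}F\,\Delta U\,d\mu=\psi(Y)U_m'(Y)-\psi'(Y)U_m(Y).
\]
\end{lemma}

\begin{proof}
Write $W_G(y)=\int_0^1(G\,\partial_yU-U\,\partial_yG)(x+iy)\,dx$. Let $H>\max(Y,1/Y)$, and let $\mathcal F_H$ be the part of $\mathcal F$ with $y\le H$. Apply Green's identity to $j_m$ on $\mathcal F_H$ and to $g$ on $[0,1]\times[Y,H]$. The contributions of identified sides cancel, so
\[
\int_{\mathcal F_H}j_m\,\Delta U\,d\mu=W_{j_m}(H),\qquad
\int_Y^H\!\!\int_0^1g\,\Delta U\,d\mu=W_g(H)-W_g(Y).
\]
The translates of $\mathcal F_H$ cover the rectangle $[0,1]\times[Y,H]$ and lie in $y\le H$. So the second integral is the unfolding of $\int_{\mathcal F_H}(j_m-F)\Delta U\,d\mu$. Subtracting,
\[
\int_{\mathcal F_H}F\,\Delta U\,d\mu=W_g(Y)+W_{j_m-g}(H).
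\]
The last term tends to $0$ as $H\to\infty$, and $W_g(Y)$ is the right-hand side of the lemma.
\end{proof}

The main term comes from the Dedekind eta function. The invariant function
\[
U(z)=\log\bigl(y|\eta(z)|^4\bigr)=\log y-\frac{\pi y}3-2\sum_{n\ge1}\sigma_{-1}(n)(q^n+\bar q^{\,n})
\]
has $\Delta U=-1$ and $U_m(y)=-2\sigma_{-1}(m)e^{-2\pi my}$. Hence $\psi U_m'-\psi'U_m=8\pi\sigma_1(m)$, and
\begin{equation}\label{eq:mean}
\tfrac3\pi\langle F,1\rangle=-24\sigma_1(m).
\end{equation}

For the rest of the spectrum we refer to \cite{Iwa}. Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms, each even or odd, with $-\Delta u_j=(\frac14+t_j^2)u_j$. We have $t_j>1$ and $\#\{j:t_j\le T\}\ll T^2$. The letter $u$ stands for either some $u_j$ or an Eisenstein series $E(\cdot,\frac12+it)$ with $t>0$, and $t$ stands for its spectral parameter. We abbreviate
\[
\int\Phi(u)\,du=\sum_j\Phi(u_j)+\frac1{2\pi}\int_0^\infty\Phi\bigl(E(\cdot,\tfrac12+it)\bigr)\,dt,
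\]
and we write $u\sim T$ for $T\le1+t<2T$. For $n\neq0$, write the $n$th term in the Fourier expansion of $u$ as
\[
\rho_u(n)\sqrt{y\cosh\pi t}\,K_{it}(2\pi|n|y)e(nx).
\]
Then $|\rho_u(-n)|=|\rho_u(n)|$. For the Eisenstein series,
\begin{equation}\label{eq:rho-eis}
|\rho_u(m)|\le\frac{2\sigma_0(m)}{|\zeta(1+2it)|},\qquad \frac1{|\zeta(1+2it)|}\ll t(1+t)^{-1+\ep}.
\end{equation}
For the cusp forms, Kuznetsov's mean square estimate \cite[Theorem 6]{Kuz} gives
\begin{equation}\label{eq:kuz}
\sum_{t_j\le T}|\rho_{u_j}(m)|^2\ll\bigl(T^2+m^{\frac12}\bigr)m^\ep\qquad(T\ge1).
\end{equation}

\begin{proposition}\label{prop:F}
For $T\ge1$ we have
\[
\int_{u\sim T}|\langle F,u\rangle|^2\,du\ll m^{2+\ep}\,Y\,T^{-3}\bigl(T^2+m^{\frac12}\bigr).
\]
\end{proposition}

\begin{proof}
Put $v=2\pi mY\ll1$. The power series
\[
K_{it}(v)=\re\Bigl(\Gamma(-it)\sum_{k\ge0}\frac{(v/2)^{2k+it}}{k!\,(1+it)\cdots(k+it)}\Bigr)
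\]
and the formula $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$ show that
\[
\sqrt{\cosh\pi t}\,\bigl(|K_{it}(v)|+v|K_{it}'(v)|\bigr)\ll t^{-1}(1+t)^{\frac32}.
\]
Apply Lemma~\ref{lem:green} with $U=\bar u$, divide by $\frac14+t^2$, and use \eqref{eq:psi}. We get
\[
\langle F,u\rangle\ll mY^{\frac12}\,|\rho_u(m)|\,t^{-1}(1+t)^{-\frac12}.
\]
The proposition now follows from \eqref{eq:rho-eis} and \eqref{eq:kuz}.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:proof}

Let $V_\delta\asymp\delta^2$ be the area of a disc of radius $\delta$. Spreading each CM point over such a disc produces the function
\[
\Lambda_\delta(z)=V_\delta^{-1}\sum_{Q\in\cQ,\ \dist(z,z_Q)\le\delta}\chi_d(Q),
\]
which is real, bounded, and compactly supported on $\Gamma\backslash\HH$. Unfolding shows that $\Tr_dM_\delta G=\langle G,\Lambda_\delta\rangle$ for every locally integrable $\Gamma$-invariant $G$. In particular $\langle1,\Lambda_\delta\rangle=h_d(D)$. By Parseval's identity and \eqref{eq:mean},
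\begin{equation}\label{eq:parseval}
\Tr_dM_\delta F=-24\sigma_1(m)h_d(D)+\int\langle F,u\rangle\langle u,\Lambda_\delta\rangle\,du.
\end{equation}

The operator $M_\delta$ multiplies $u$ by a scalar that depends only on $\delta$ and $t$ \cite[Theorem 1.14]{Iwa}. This scalar is the average of $y^{1/2+it}$ over the disc centered at $i$, on which $|\log y|\le\delta$. So its modulus is at most $e^{1/2}$, and its real part is at least $e^{-1/2}\cos1$ if $\delta t\le1$. Therefore
\begin{equation}\label{eq:compare}
|\langle u,\Lambda_\delta\rangle|\ll|\Tr_du|\ll|\langle u,\Lambda_{1/(2T)}\rangle|\qquad\text{for }u\sim T,\quad T\geq1.
\end{equation}
We bound the mean square of these quantities in two ways. The first is useful for small $T$.

\begin{proposition}\label{prop:young}
For $T\ge1$ we have $\int_{u\sim T}|\Tr_du|^2\,du\ll|D|^{\frac56+\ep}T^{2+\ep}$.
\end{proposition}

\begin{proof}
Odd cusp forms have trace $0$, because $\chi_d([a,-b,c])=\chi_d([a,b,c])$. Let $u$ be an even cusp form with Hecke eigenvalues $\lambda(n)$, and write $u=\frac12\rho_u(1)\sqrt{\cosh\pi t}\;\varphi$. Let $\beta(n)$ be the Fourier coefficients of the form of norm $1$ in the weight $\frac12$ plus space that corresponds to $\varphi$ \cite[Theorem 1.2]{BM}. There are absolute constants $c_1,c_2$ such that, for every fundamental discriminant $d_0$ and every $n\geq1$,
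\begin{align}
\Tr_d\varphi&=c_1\langle\varphi,\varphi\rangle|D|^{\frac34}\beta(d'f^2)\overline{\beta(d)},\label{eq:ks}\\
|d_0|\,|\beta(d_0)|^2&=c_2\langle\varphi,\varphi\rangle^{-1}\bigl|\Gamma\bigl(\tfrac12-\tfrac14\operatorname{sgn}d_0+\tfrac{it}2\bigr)\bigr|^2L(\tfrac12,u\times\chi_{d_0}),\label{eq:kz}\\
n\beta(d_0n^2)&=\beta(d_0)\sum_{\ell\mid n}\mu(\ell)\chi_{d_0}(\ell)\ell^{-\frac12}\lambda(n/\ell).\label{eq:hecke}
\end{align}
The first is the twisted form \cite{DIT,ILT} of the identity of Katok and Sarnak \cite{KS}. The second is from \cite{BM}; it has $c_2>0$, so the central values are nonnegative. The third is the Hecke relation, with $\mu(\ell)$ the M\"obius function. See \cite[Theorem 1.1 and \S2]{And} for the last two in this normalization.

Since $|\lambda(n)|\le\sigma_0(n)n^{7/64}$ \cite{Kim}, the sum in \eqref{eq:hecke} is $O(n^{1/3})$. Also $d$ and $d'$ have opposite signs, and $|\Gamma(\frac14+\frac{it}2)\Gamma(\frac34+\frac{it}2)|^2=2\pi^2/\cosh\pi t$. Together with $\rho_u(1)\ll t^\ep$ \cite{HL}, the three identities give
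\begin{equation}\label{eq:cusp}
|\Tr_du|^2\ll|D|^{\frac12}f^{\frac23}t^\ep L(\tfrac12,u\times\chi_d)L(\tfrac12,u\times\chi_{d'}).
\end{equation}

For the Eisenstein series, let $N_d(a)$ be the sum of $\chi_d(Q)$ over the forms counted by $N(a)$. It is multiplicative, because $\chi_d([a_1a_2,b,c])=\chi_d([a_1,b,a_2c])\chi_d([a_2,b,a_1c])$ for coprime $a_1,a_2$ \cite[\S I.2]{GKZ}. If $p\nmid D$ and $k\ge1$, then $N_d(p^k)=\chi_d(p)^k(1+\chi_d(p)\chi_{d'}(p))$. Comparing Euler factors and using \eqref{eq:unfold}, we find for $\re s>1$ that
\begin{equation}\label{eq:eis}
\Tr_dE(\cdot,s)=\Bigl(\frac{|D|}4\Bigr)^{\frac s2}\sum_{a\ge1}\frac{N_d(a)}{a^s}=\Bigl(\frac{|D|}4\Bigr)^{\frac s2}\frac{L(s,\chi_d)L(s,\chi_{d'})}{\zeta(2s)}\prod_{p\mid D}R_p(s),
\end{equation}
where
\[
R_p(s)=\frac{(1-\chi_d(p)p^{-s})(1-\chi_{d'}(p)p^{-s})}{1-p^{-2s}}\sum_{k\ge0}\frac{N_d(p^k)}{p^{ks}}.
\]
By \eqref{eq:N}, each $R_p$ is holomorphic for $\re s>0$ and is $O(1+\operatorname{ord}_pD)$ on $\re s=\frac12$. Taking residues at $s=1$ shows that $h_d(D)=0$ unless $d=1$ or $d'=1$. On the critical line we obtain
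\begin{equation}\label{eq:eis-bound}
|\Tr_dE(\cdot,\tfrac12+it)|^2\ll|D|^{\frac12+\ep}(1+t)^\ep\,|L(\tfrac12+it,\chi_d)L(\tfrac12+it,\chi_{d'})|^2.
\end{equation}

Young's extension \cite[Theorem 1.1]{You} of the bound of Conrey and Iwaniec \cite{CI} gives
\begin{equation}\label{eq:young}
\sum_{\substack{t_j\le2T\\ u_j\text{ even}}}L(\tfrac12,u_j\times\chi_{d_0})^3+\int_0^{2T}|L(\tfrac12+it,\chi_{d_0})|^6\,dt\ll|d_0|^{1+\ep}T^{2+\ep}
\end{equation}
for fundamental $d_0$; see \cite[Appendix A]{AD20} for even $d_0$. Apply H\"older's inequality with exponents $3,3,3$ to \eqref{eq:cusp} and \eqref{eq:eis-bound}. The result is $|D|^{1/2+\ep}f^{2/3}|dd'|^{1/3}T^{2+\ep}$, as claimed.
\end{proof}

The second bound rests on an elementary count, which we prove in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:pairs}
For $n\ge1$, the number of $\Gamma$-orbits of pairs $(Q,Q')\in\cQ^2$ with $\disc(Q-Q')=n$ is $O\bigl((n,D)^{1/2}(n|D|)^\ep\bigr)$.
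\end{lemma}

\begin{proposition}\label{prop:linnik}
For $0<\delta\le1$ we have $\langle\Lambda_\delta,\Lambda_\delta\rangle\ll|D|^{\frac12+\ep}\bigl(\delta^{-2}+|D|^{\frac12}\bigr)$.
\end{proposition}

\begin{proof}
The inner product equals $\Tr_dM_\delta\Lambda_\delta$. This is at most $V_\delta^{-1}$ times the number of orbits of pairs $(Q,Q')$ with $\dist(z_Q,z_{Q'})\le2\delta$. Every class contains a form with $a\le|D|^{1/2}$, so by \eqref{eq:N} and \eqref{eq:gcd} there are $O(|D|^{1/2+\ep})$ orbits with $Q=Q'$. A direct calculation gives
\[
\cosh\dist(z_Q,z_{Q'})=\frac{2ac'+2a'c-bb'}{|D|}=1+\frac{\disc(Q-Q')}{2|D|}.
\]
So the other pairs have $1\le\disc(Q-Q')\ll|D|\delta^2$. By Lemma~\ref{lem:pairs} and \eqref{eq:gcd}, they form $O(|D|^{1+\ep}\delta^2)$ orbits.
\end{proof}

We can now estimate the integral in \eqref{eq:parseval}. By Cauchy--Schwarz it is at most $\sum_TA_TB_T$ in absolute value, where $T$ runs over $1,2,4,\ldots$ and
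\[
A_T^2=\int_{u\sim T}|\langle F,u\rangle|^2\,du,\qquad B_T^2=\int_{u\sim T}|\langle u,\Lambda_\delta\rangle|^2\,du.
\]
Proposition~\ref{prop:F} says that
\[
A_T\ll m^{1+\ep}Y^{\frac12}\bigl(T^{-\frac12}+m^{\frac14}T^{-\frac32}\bigr).
\]
Each of the three members of \eqref{eq:compare} gives a bound for $B_T$. For the outer two we use Bessel's inequality and Proposition~\ref{prop:linnik}, and for the middle one we use Proposition~\ref{prop:young}. Thus
\[
B_T\ll|D|^{\frac14+\ep}\min\bigl(\delta^{-1}+|D|^{\frac14},\ |D|^{\frac16}T^{1+\ep},\ T+|D|^{\frac14}\bigr)\le|D|^{\frac14+\ep}S_T,
\]
where
\[
S_T=\min(T,\delta^{-1})+T^\ep\min\bigl(|D|^{\frac16}T,|D|^{\frac14}\bigr).
\]
Summing geometric series on either side of $T=\delta^{-1}$ and of $T=|D|^{1/12}$ gives
\[
\sum_TT^{-\frac12}S_T\ll\delta^{-\frac12}+|D|^{\frac5{24}+\ep}.
\]
Since $S_T\ll|D|^{1/6}T^{1+\ep}$, we also have $\sum_TT^{-3/2}S_T\ll|D|^{1/6}$. Theorem~\ref{thm:smooth} follows. \qed

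\appendix
\section{Proof of Lemma~\ref{lem:pairs}}\label{sec:app}

We first record a standard bound for quadratic congruences, which also gave \eqref{eq:N}. Let $|\cdot|_p$ be the $p$-adic absolute value on $\overline{\Q}_p$.

\begin{lemma}\label{lem:roots}
Let $P(x)=ax^2+bx+c\in\Z[x]$ with $\disc P=b^2-4ac\ne0$. Then $P$ has at most $2|\disc P|_p^{-1/2}$ roots modulo $p^k$. If $a=1$, it also has at most $2p^{k/2}$ roots modulo $p^k$.
\end{lemma}

\begin{proof}
Given $x\in\Z$, let $\alpha$ be a zero of $P$ in $\overline{\Q}_p$ nearest to $x$. If $a\neq0$, the other zero $\alpha'$ satisfies $|x-\alpha'|_p\ge|\alpha-\alpha'|_p$. Hence $|P(x)|_p\ge|\disc P|_p^{1/2}|x-\alpha|_p$, and this is an equality if $a=0$. When $a=1$ we also have $|P(x)|_p\ge|x-\alpha|_p^2$. So the roots modulo $p^k$ lie in at most two discs of radius $p^{-k}|\disc P|_p^{-1/2}$, respectively $p^{-k/2}$. A disc of radius $r\ge p^{-k}$ contains at most $rp^k$ residue classes modulo $p^k$.
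\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Fix one such pair $(Q,Q')$, and let $(Q_1,Q_1')$ be any other. In the three-dimensional quadratic space of rational binary forms, with quadratic form $\disc$, the two pairs have the same Gram matrix. Its determinant is $n(4D-n)/4\ne0$. By Witt's theorem some isometry carries the first pair to the second. After composing with the reflection that fixes $Q$ and $Q'$ if necessary, we may assume it has determinant $1$. The special orthogonal group of this space is $\mathrm{PGL}_2(\Q)$, acting by $P\mapsto(\det\gamma)^{-1}P\circ\gamma$. So there is a matrix $\gamma$ with coprime integer entries such that
\[
Q\circ\gamma=\ell Q_1,\qquad Q'\circ\gamma=\ell Q_1',\qquad \ell=\det\gamma.
\]
Here $\ell>0$ because the forms are positive definite.

By the elementary divisor theorem, $\gamma\Z^2=\Z v+\ell\Z^2$ for some primitive $v\in\Z^2$. This lattice determines $\gamma$ up to right multiplication by $\mathrm{SL}_2(\Z)$. The orbit of $(Q_1,Q_1')$ is therefore determined by $\ell$ and the image of $v$ in $\mathbb P^1(\Z/\ell\Z)$. Since $v\in\gamma\Z^2$, we have
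\begin{equation}\label{eq:common}
Q(v)\equiv Q'(v)\equiv0\pmod\ell.
\end{equation}

Let $b,b'$ be the middle coefficients of $Q,Q'$ in a basis of $\Z^2$ beginning with $v$. By \eqref{eq:common} we have $b^2\equiv D\equiv b'^2\pmod\ell$ and
\[
n(4D-n)=\disc(Q-Q')\disc(Q+Q')\equiv(b-b')^2(b+b')^2\equiv0\pmod\ell.
\]
So $\ell$ divides $n(4D-n)$. Now suppose that $p^k\,\|\,\ell$. Every point of $\mathbb P^1(\Z/p^k\Z)$ has the form $(x:1)$ or $(1:x)$. Applying Lemma~\ref{lem:roots} to $Q$ and to $Q-Q'$, we see that at most $4\min(|D|_p^{-1/2},|n|_p^{-1/2})$ of these points are common zeros of $Q$ and $Q'$. Hence \eqref{eq:common} has at most $\sigma_0(\ell)^2(n,D)^{1/2}$ solutions in $\mathbb P^1(\Z/\ell\Z)$. Summing over the divisors $\ell$ of $n(4D-n)$ proves the lemma.
\end{proof}

\end{document}
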